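\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Doubly magic optical traps with suppressed hyperpolarizability\\ for high-field clock transitions in alkalis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A ``magic'' bias field removes the linear light shift of the $M_F=0$ clock transition of a trapped alkali atom. The transition, however, becomes sensitive to magnetic noise and keeps a shift quadratic in intensity. Here I derive the condition under which a static single-frequency trap is insensitive to both intensity and magnetic field, for any pair of ground-state sublevels. The condition is easiest to meet on single-photon transitions within one hyperfine manifold, at fields of 0.6--10.5~kG. I give operating points for $^{87}$Rb, $^{85}$Rb, $^{133}$Cs, and $^{39}$K. For $^{87}$Rb, the hyperpolarizability and the quadratic Zeeman coefficient are about 2000 times smaller than on the $M_F=0$ transition, and Raman scattering is up to 26 times slower. No auxiliary laser, modulation, or dressing field is needed.
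\end{abstract}

\maketitle

An optical trap allows an atom to be interrogated for seconds, but the light that confines the atom also shifts its levels. The shift follows the local intensity, so thermal motion and laser noise turn into dephasing. In a ``magic'' trap the two levels of a clock or qubit are shifted equally~\cite{Katori,Ye}. For the hyperfine transitions of Rb and Cs no far-detuned wavelength does this by itself~\cite{Rosenbusch}, and the scalar light shift must be cancelled by some other effect. Ideally the resulting trap is ``doubly magic'': the transition frequency is stationary with respect to both laser intensity and magnetic field.

Lundblad \emph{et al.}~\cite{Lundblad} demonstrated a cancellation for the $M_F=0$ transition, using circularly polarized light and a bias field $B_m$ of a few gauss. Derevianko~\cite{Der1} developed the theory and tabulated $B_m$ for the common alkalis. Two sensitivities remain in such a trap. The Zeeman slope at $B_m$ is 5~kHz/G for $^{87}$Rb at 1065~nm. In addition, the vector light shift produces a term quadratic in intensity. This hyperpolarizability was identified by Carr and Saffman~\cite{Carr} and measured by Yang \emph{et al.}~\cite{Yang}.

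Several remedies are known (see Ref.~\cite{Saffman} for a review). Derevianko~\cite{Der2} predicted doubly magic traps for four- and six-photon transitions in $^{85}$Rb and Cs, and found none for $^{87}$Rb or the lighter alkalis. The best cancellation on the two-photon transition of $^{87}$Rb is 95(2)\%~\cite{Chicireanu}. Carr and Saffman~\cite{Carr} included the hyperpolarizability, found no monochromatic doubly magic trap for Cs in a numerical search, and proposed a bichromatic one. Li \emph{et al.}~\cite{Li} obtained stationarity in intensity, laser frequency, and magnetic field near a two-photon optical resonance. These last two schemes balance the linear shift against a quadratic one, so they are magic only close to one trap depth. Auxiliary compensating lasers~\cite{Kaplan,Radnaev} act over a range of depths, but they add photon scattering and a second intensity to stabilize.

Below I show that the ingredients of Ref.~\cite{Der1}, one laser and one static field, suffice for a doubly magic trap with a hyperpolarizability smaller by up to three orders of magnitude. The change is to use a field-independent transition \emph{within} one hyperfine manifold. Such transitions have long served in ion clocks~\cite{Bollinger}. The cancellation mechanism is that of Refs.~\cite{Der2,Chicireanu}: light and a magnetic field act differently on the nuclear spin. What is new is the solution at arbitrary field, the resulting bounds on transitions between the manifolds, and the high-field operating points that escape those bounds.

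We begin with the free atom. In frequency units the Hamiltonian of the $nS_{1/2}$ ground state is
\begin{equation}
H_0(b)=a\,\mathbf I\cdot\mathbf J+b\,(J_z-\eta I_z).
\end{equation}
Here $b=g_J\mu_BB/h$, and $\eta=-g_I/g_J\sim10^{-4}$ is the ratio of nuclear to electronic $g$-factors. Both $a$ and $\eta$ are positive for the isotopes considered, and the hyperfine splitting is $\nu_0=a(I+1/2)$. The projection $M$ of $\mathbf F=\mathbf I+\mathbf J$ is conserved. Define
\[
x=\frac{(1+\eta)b}{\nu_0},\quad m=\frac{2M}{2I+1},\quad c=\sqrt{1-m^2},
\]
and $R=\sqrt{(x+m)^2+c^2}$. The Breit-Rabi energies~\cite{BreitRabi} and the electron polarizations $s=2\langle J_z\rangle$ are
\begin{equation}
E=-\frac a4-\eta bM\pm\frac{\nu_0}{2}R,\qquad s=\pm\frac{x+m}{R}.
\label{Eq:BR}
\end{equation}
I label the two branches by their low-field values $F=I\pm1/2$.

Take two sublevels, with signed transition frequency $\nu_Z(b)=E_2-E_1$ and $\Delta M=M_2-M_1$. At a clock point $b_c$ the slope $\nu_Z'$ vanishes, which by Eq.~(\ref{Eq:BR}) means
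\begin{equation}
s_2-s_1=\frac{2\eta\,\Delta M}{1+\eta}.
\label{Eq:Clock}
\end{equation}
The two states thus have almost the same polarization $s$. Write $\nu_c=\nu_Z(b_c)$. The curvature at this point is $|\nu_Z''|=(1+\eta)^2r/\nu_0$, where
\begin{equation}
r=\frac12\left|\frac{ds_2}{dx}-\frac{ds_1}{dx}\right|,\qquad \frac{ds}{dx}=\pm\frac{c^2}{R^3}.
\label{Eq:r}
\end{equation}
The usual $M_F=0$ transition at zero field has $r=1$.

Next we add a far-detuned laser beam along the field, with degree of circular polarization $A$, $|A|\le1$. Let $-u$ be its scalar light shift, so that $u$ is the local trap depth. To first order in intensity and in the hyperfine interaction (HFI), rotational and time-reversal symmetry fix the form of the light-shift operator:
\begin{equation}
\hat U=u\left[-1+A(\beta J_z+\gamma I_z)-\kappa a\,\mathbf I\cdot\mathbf J+\hat T\right].
\label{Eq:U}
\end{equation}
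The coefficients depend on the laser frequency $\omega$. The electronic vector polarizability gives $\beta$. The HFI-mediated scalar and vector polarizabilities~\cite{Rosenbusch} give $\kappa$ and $\gamma$; these include the corrections to the wave functions whose importance was stressed in Ref.~\cite{Der1}. The small operator $\hat T$ collects the tensor and nuclear-quadrupole terms. I set it aside for now and restore it shortly.

The central result is as follows. For $\kappa\neq0$, the trap is doubly magic if and only if the field is tuned to a light-shifted clock point and
\begin{equation}
A\,\Lambda(\omega)=N,
\label{Eq:Magic}
\end{equation}
where
\begin{equation}
\Lambda=\frac{2(\gamma+\eta\beta)}{(1+\eta)\kappa a},\qquad N=\frac{2\nu_c}{a\,\Delta M}.
\end{equation}
The function $\Lambda$ is the same for all transitions, the number $N$ is a property of the free atom, and neither depends on the intensity. When Eq.~(\ref{Eq:Magic}) holds, the transition frequency at \emph{any} field and depth is
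\begin{equation}
\nu-\nu_c=(1-\kappa u)\left[\nu_Z(\tilde b)-\nu_c\right],
\label{Eq:Exact}
\end{equation}
with
\[
\tilde b=\frac{b+A\tilde\beta u}{1-\kappa u},\qquad \tilde\beta=\frac{\beta-\gamma}{1+\eta}.
\]

To prove this, let $\tilde\gamma=(\gamma+\eta\beta)/(1+\eta)$. Comparing the coefficients of $\mathbf I\cdot\mathbf J$, $J_z$, and $I_z$ verifies the operator identity
\begin{equation}
H_0(b)+\hat U=(1-\kappa u)H_0(\tilde b)+A\tilde\gamma u F_z-u .
\end{equation}
Since $F_z$ commutes with $H_0$, we have without approximation
\begin{equation}
\nu=(1-\kappa u)\,\nu_Z(\tilde b)+A\tilde\gamma u\,\Delta M .
\label{Eq:nu}
\end{equation}
Its derivatives are
\begin{align}
\partial_b\nu&=\nu_Z'(\tilde b),\nonumber\\
\partial_u\nu&=A\tilde\gamma\Delta M-\kappa\nu_Z(\tilde b)+(A\tilde\beta+\kappa\tilde b)\,\nu_Z'(\tilde b).
\label{Eq:Deriv}
\end{align}
Both vanish exactly when $\tilde b=b_c$ and $A\tilde\gamma\Delta M=\kappa\nu_c$. The second equality is Eq.~(\ref{Eq:Magic}), and inserting it in Eq.~(\ref{Eq:nu}) gives Eq.~(\ref{Eq:Exact}).

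Three consequences follow. First, a transition with $\Delta M=0$ is never doubly magic. For the $M_F=0$ transition one can only set $\partial_u\nu=0$. At small $u$ and $b$, with $|A|=1$, this gives the magic field of Ref.~\cite{Der1},
\begin{equation}
b_m\equiv g_J\mu_BB_m/h\approx\kappa\nu_0^2/\beta .
\label{Eq:bm}
\end{equation}

Second, the doubly magic points fill the whole line $\tilde b=b_c$ in the $(b,u)$ plane, or else there are none. A search over field and intensity at a fixed wavelength and polarization will generically find nothing. In particular, the solutions of Ref.~\cite{Der2}, which were questioned in Ref.~\cite{Carr}, survive the hyperpolarizability once the bias field is retuned.

Third, the hyperpolarizability is tied to the Zeeman curvature. Choose the field so that $\tilde b=b_c$ at a depth $u_0$, and let $\delta b$ be the field error. Since $\kappa b_c\ll|A\beta|$ in the cases below, expanding Eq.~(\ref{Eq:Exact}) gives
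\begin{equation}
|\nu-\nu_c|\approx\frac{r}{2\nu_0}\left[\delta b+A\beta(u-u_0)\right]^2 .
\label{Eq:Residual}
\end{equation}
We therefore want a transition with small $|N|$, so that Eq.~(\ref{Eq:Magic}) can be met, and with small $r$.

The clock points can be classified in closed form in the limit $\eta\to0$. Those involving a stretched state ($c=0$) recede to infinite field in this limit, and I leave them aside. For the rest, $s_1=s_2=s$, and Eq.~(\ref{Eq:BR}) gives $\pm R_i=(x+m_i)/s$ and $c_i/R_i=\sqrt{1-s^2}$. Hence $\nu_c=a\Delta M/2s$, and
\begin{equation}
N=\frac1s,\qquad r=\frac{(1-s^2)^{3/2}}{2}\left|\frac1{c_2}\mp\frac1{c_1}\right| .
\label{Eq:Ns}
\end{equation}
The minus sign applies within one branch and the plus sign between branches. The magic condition becomes simply $As\Lambda=1$, so no transition is doubly magic where $|\Lambda|<1$.

Suppose the states lie on opposite branches. Then $x+m_2=sR_2$ and $x+m_1=-sR_1$, and subtraction gives
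\[
\frac{|s|}{\sqrt{1-s^2}}=\frac{|m_2-m_1|}{c_1+c_2}.
\]
The right side is largest for $m_2=-m_1=(2I-1)/(2I+1)$, so $|s|$ cannot exceed this fraction. Moreover $(c_1+c_2)^2+(m_2-m_1)^2\le4$, being the squared length of a sum of two unit vectors. This implies $2\sqrt{1-s^2}\ge c_1+c_2$. Using $(c_1+c_2)(1/c_1+1/c_2)\ge4$ in Eq.~(\ref{Eq:Ns}), we find $r\ge1-s^2$. Thus
\begin{equation}
|N|\ge\frac{2I+1}{2I-1},\qquad r\ge\frac{8I}{(2I+1)^2}.
\label{Eq:Bounds}
\end{equation}
For $I=3/2$ these bounds are $|N|\ge2$ and $r\ge3/4$; for Cs they are $4/3$ and $7/16$. No transition of this kind, at any field and with any number of photons, reduces the curvature appreciably.

Now suppose the states lie on the same branch. Put $m_i=\sin\varphi_i$, $\bar\varphi=(\varphi_1+\varphi_2)/2$, and $\delta=(\varphi_2-\varphi_1)/2$. The clock condition $(x+m_1)/c_1=(x+m_2)/c_2$ has the solution
\begin{equation}
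x_c=-\frac{\cos\delta}{\sin\bar\varphi},\qquad |s|=\cos\bar\varphi .
\end{equation}
Every pair with $M_1+M_2<0$ therefore has a clock point at a positive field. For $M=0\leftrightarrow-1$ and $I=3/2$, we have $\bar\varphi=-15^\circ$, $|N|=1.035$, and $r=1.3\times10^{-3}$. The value of $|N|$ is within 4\% of the absolute limit.

The reason is that at such fields the transition is nearly a flip of the nuclear spin. Its frequency is about $a/2$ rather than $\nu_0$, so the scalar shift to be cancelled is about $2I+1$ times smaller. The compensating term $A\tilde\gamma u\Delta M$ is not reduced. One radio-frequency photon drives the transition, with the sizable matrix element $|\langle2|J_+|1\rangle|\approx\sqrt{1-s^2}/2$.

Because $r$ is so small, $\eta$ displaces these clock points noticeably. The entries of Table~\ref{Tab:atoms} therefore come from the full Eqs.~(\ref{Eq:BR})--(\ref{Eq:r}). Each can be checked by substituting $x_c$.

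\begin{table*}[t]
\caption{High-field clock transitions and their magic polarizations. The quadratic Zeeman shift is $K(B-B_c)^2$ in magnitude. For the $M_F=0$ transition, $K=575$, 1294, 427, and 8500~Hz/G$^2$ in $^{87}$Rb, $^{85}$Rb, Cs, and $^{39}$K. The inputs $(\nu_0/{\rm MHz},\,10^4\eta)$ for these atoms are $(6834.68,\,4.970)$, $(3035.73,\,1.466)$, $(9192.63,\,1.992)$, and $(461.72,\,0.709)$~\cite{Arimondo}. The polarizations follow from Eq.~(\ref{Eq:MagicT}) and have the sign of $s$. Their estimated accuracy is a few percent, so the entry 0.97 is marginal. Potassium is discussed in the text.\label{Tab:atoms}}
\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
 & $F$ & $M_2,M_1$ & $x_c$ & $B_c$ & $|\nu_c|$ & $s$ & $N$ & $r$ & $K$ & \multicolumn{2}{c}{magic $|A|$}\\
 & & & & (kG) & (MHz) & & & & (Hz/G$^2$) & 806 nm & 1065 nm\\
\hline
$^{87}$Rb & 1 & $0,-1$ & 4.301 & 10.48 & 1782.5 & $-0.975$ & $-1.043$ & $5.2\times10^{-4}$ & 0.30 & 0.58 & 0.88\\
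$^{87}$Rb & 2 & $0,-1$ & 3.442 & 8.39 & 1756.8 & $0.960$ & $1.028$ & $2.1\times10^{-3}$ & 1.2 & 0.57 & 0.86\\
$^{85}$Rb & 2 & $-1,-2$ & 1.933 & 2.09 & 588.9 & $-0.862$ & $-1.164$ & $1.8\times10^{-2}$ & 23 & 0.63 & 0.97\\
$^{85}$Rb & 3 & $0,-1$ & 5.142 & 5.57 & 510.9 & $0.981$ & $1.010$ & $3.0\times10^{-4}$ & 0.39 & 0.56 & 0.85\\
$^{133}$Cs & 3 & $-2,-3$ & 1.563 & 5.12 & 1487.7 & $-0.775$ & $-1.295$ & $4.5\times10^{-2}$ & 19 & -- & 0.66\\
$^{133}$Cs & 3 & $-1,-2$ & 2.683 & 8.80 & 1246.3 & $-0.929$ & $-1.085$ & $2.8\times10^{-3}$ & 1.2 & -- & 0.56\\
$^{39}$K & 1 & $0,-1$ & 3.787 & 0.624 & 119.6 & $-0.967$ & $-1.036$ & $1.2\times10^{-3}$ & 10 & -- & --\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We now restore $\hat T$. Its main $M$-conserving part is $\tau(3I_zJ_z-\mathbf I\cdot\mathbf J)$. The identity $I_zJ_z=F_zJ_z-1/4$ gives $\Delta\langle I_zJ_z\rangle=s\Delta M/2$, up to terms of order $\eta$. The frequency $\nu_Z$ is homogeneous of degree one in $(a,b)$. At a clock point, the Hellmann-Feynman and Euler theorems therefore give $\Delta\langle\mathbf I\cdot\mathbf J\rangle=\partial_a\nu_Z=\nu_c/a$. So $\partial_u\nu$ acquires the term $\tau\Delta M(3s-N)/2$, and Eq.~(\ref{Eq:Magic}) becomes
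\begin{equation}
A\Lambda=N-\frac{\tau}{\kappa a}\,(3s-N).
\label{Eq:MagicT}
\end{equation}
The field dependence of this term changes the curvature in Eq.~(\ref{Eq:Residual}) by less than 1\% for the listed transitions. Second-order effects of $\hat T$, of size $(\tau u)^2/a$, are smaller still. The quadrupole HFI of the $P_{3/2}$ level changes the magic $A$ by about 1\% or less.

It remains to show that $\Lambda$ is large enough. For Rb and Cs this can be read off from published work. The low-field transitions $-M\leftrightarrow M$ of Ref.~\cite{Der2} have $N=(2I+1)/2M$, so the many-body results in Table~I and Fig.~3 of that paper translate into
\begin{equation}
\begin{array}{lll}
\text{Rb:}&\Lambda\ge3/2&\text{for 797--878 nm},\\
&\Lambda=1.90&\text{at its maximum, 806 nm};\\
\text{Cs:}&\Lambda\ge2&\text{for 906--1067 nm},\\
&\Lambda\ge4/3&\text{for 898--1591 nm}.
\end{array}
\label{Eq:Data}
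\end{equation}
The two Rb isotopes share the same $\Lambda$, apart from the small hyperfine anomaly, because $a$, $\gamma$, and $\eta$ all scale as $g_I$. The 95(2)\% cancellation observed in Ref.~\cite{Chicireanu} is a direct measurement of $\Lambda=1.90(4)$ at 806~nm. That value just misses the bound $|N|\ge2$ for $^{87}$Rb, but it is nearly twice what the transitions in Table~\ref{Tab:atoms} require.

To estimate $\tau$, and to reach other wavelengths, I keep only the resonant terms of the $D$ lines. With detunings $\Delta_1$ and $\Delta_2$, the electronic light shift is~\cite{Grimm}
\[
\hat U_e=C\left[\frac{1-2AJ_z}{\Delta_1}+\frac{2+2AJ_z}{\Delta_2}\right],\qquad C>0 .
\]
The ground-state HFI adds $\frac12\{a\,\mathbf I\cdot\mathbf J,\partial_\omega\hat U_e\}$, which is evaluated using $\{\mathbf I\cdot\mathbf J,J_z\}=I_z/2$. For the excited-state HFI, with constants $a_{1/2}$ and $a_{3/2}$, take the electron spin up. Light of polarization $\sigma_+$, $\pi$, or $\sigma_-$ reaches $m_J=3/2$, $1/2$, or $-1/2$, with $(D_1,D_2)$ weights $w=(0,3)$, $(1,2)$, or $(2,1)$. Each line adds $Cw\,m_Ja_JI_z/\Delta^2$. We match these sums to the coefficient of $uI_z$, which is $-\kappa a/2\pm\gamma+\tau$ for $\sigma_\pm$ light and $-\kappa a/2-2\tau$ for $\pi$ light. To the red of $D_1$, with $t=\Delta_1/\Delta_2$ and fine-structure splitting $\Delta_{\rm fs}$, the result is
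\begin{align}
Z\kappa a&=a(1+2t^2)+\tfrac13\left(a_{1/2}-10a_{3/2}t^2\right),\nonumber\\
Z\beta&=2t\,\Delta_{\rm fs},\nonumber\\
Z\gamma&=\tfrac12a(1-t^2)+\tfrac12\left(a_{1/2}+5a_{3/2}t^2\right),\nonumber\\
Z\tau&=\tfrac13\left(a_{3/2}t^2-a_{1/2}\right),
\label{Eq:Dlines}
\end{align}
where $Z=|\Delta_1|(1+2t)$. I use $(a_{1/2},a_{3/2})=(408,85)$, $(292,50)$, and $(27.8,6.1)$~MHz and $\Delta_{\rm fs}=7.12$, 16.61, and 1.73~THz for $^{87}$Rb, Cs, and $^{39}$K.

These formulas give $|\tau|/\kappa a\le a_{1/2}/3a\approx0.04$. The tensor term thus raises the required $\Lambda$ by at most 8\%, well within the margins of Eq.~(\ref{Eq:Data}). All four Rb transitions can be made doubly magic throughout 797--878~nm, and both Cs transitions throughout 906--1067~nm. The 8.80-kG Cs transition works up to at least 1591~nm. For the table I take $(\Lambda,\tau/\kappa a)=(1.90,-0.028)$ for Rb at 806~nm and $(2.00,-0.015)$ for Cs at 1065~nm.

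Far from resonance, the first line of Eq.~(\ref{Eq:Dlines}) is unreliable, because it omits the HFI corrections to the wave functions. We can avoid it by eliminating $\kappa$ with Eq.~(\ref{Eq:bm}):
\begin{equation}
\Lambda\approx\frac{(2I+1)\,\eta\,\nu_0}{b_m}\left(1+\frac{\gamma}{\eta\beta}\right).
\label{Eq:LambdaBm}
\end{equation}
The many-body values of $B_m$ in Ref.~\cite{Der1} then supply the leading factor. As a test, Cs at 1065~nm has $B_m=3.00$~G and $t=0.763$. This gives $\Lambda=1.742\times1.138=1.98$, against the value 2 at 1067~nm in Eq.~(\ref{Eq:Data}). For $^{87}$Rb at 1065~nm, $B_m=4.39$~G and $t=0.931$ give $\Lambda=1.104\times1.094=1.21$ and $\tau/\kappa a=-0.009$. The leading factor alone exceeds the 1.06 needed for the 10.48-kG transition.

Close to resonance, Eq.~(\ref{Eq:Dlines}) can be used directly; for Rb at 806~nm it gives $\Lambda=1.96$, 3\% above the full calculation. For $^{39}$K at 771.6~nm ($t=0.30$) it gives $\Lambda=1.39$ and $\tau/\kappa a=-0.032$. Potassium therefore has a doubly magic, though near-resonant, trap at 624~G with $|A|\approx0.8$.

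Two wavelengths have an extra advantage for $^{87}$Rb. Near 806~nm the magic $|A|$ has a minimum, so the trap is also stationary in laser frequency, at whichever depth $u_0$ is chosen. At the other end, $B_m=41.0$~G at 10.6~$\mu$m~\cite{Der1} gives $\Lambda\approx0.1$. The magic $|A|$ must therefore pass through unity beyond 1065~nm. Interpolating the slowly varying product $\omega B_m$ places this point near 1.2~$\mu$m. There the magic light is purely circular, and errors of ellipticity and alignment enter only in second order.

How much is gained? At a given wavelength, Eq.~(\ref{Eq:Residual}) reduces the coefficient of $u^2$ by the factor $rA^2$ relative to the circularly polarized trap of Ref.~\cite{Der1}. For the first entry of Table~\ref{Tab:atoms}, $1/r\approx1900$. The value $4.6(2)\times10^{-12}$~Hz$^{-1}$ measured at 830~nm~\cite{Yang} thus falls below $2.4\times10^{-15}$~Hz$^{-1}$. At 1065~nm, with $\beta\approx0.05$ from Eq.~(\ref{Eq:Dlines}), the coefficient is $7\times10^{-17}$~Hz$^{-1}$. In a 1-mK trap ($u_0\approx20$~MHz) the frequency then varies by about 0.03~Hz over the entire range $0\le u\le2u_0$. The corresponding figure for the $M_F=0$ transition is about 70~Hz.

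For Cs we may compare with the triply magic trap of Ref.~\cite{Li} at 1079~nm. Its intensity curvature is $5.93\times10^{-15}$~Hz\,m$^4$/W$^2$ at $1.11\times10^8$~W/m$^2$, where the depth is 22.5~$\mu$K. This corresponds to a $u^2$ coefficient of $1.7\times10^{-10}$~Hz$^{-1}$. The 8.80-kG transition at 1065~nm ($\beta\approx0.19$) has $1.7\times10^{-15}$~Hz$^{-1}$, five orders of magnitude less. Its Zeeman coefficient is 1.2~Hz/G$^2$, against 400--430~Hz/G$^2$ in Refs.~\cite{Carr,Li}.

The same choice of states suppresses Raman scattering, which limits the coherence once dephasing is removed. For incident and scattered polarizations $\bm\epsilon$ and $\bm\epsilon'$, the spin-dependent amplitude is proportional to $\bm\epsilon'^*\cdot(\bm\epsilon\times\bm\sigma)$, with $\bm\sigma=2\mathbf J$~\cite{Cline}. Summing over $\bm\epsilon'$ and over final states, and subtracting the elastic part, gives
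\begin{equation}
\Gamma_R\propto\langle|\bm\epsilon\times\bm\sigma|^2\rangle-|\bm\epsilon\times\langle\bm\sigma\rangle|^2=2-As-s^2 .
\end{equation}
This equals 2 for the low-field $M_F=0$ states and vanishes for $As=1$, as is known for stretched states~\cite{Corwin}. Since $\Lambda>0$, the magic condition selects precisely the favorable sign, $As>0$. For the first entry of Table~\ref{Tab:atoms}, the rate at equal intensity and wavelength is 10 times lower at 1065~nm, and 26 times lower where $|A|=1$.

Equation~(\ref{Eq:U}) omits two kinds of terms. The Zeeman effect in the optical energy denominators changes its coefficients by relative amounts of order $b/|\Delta_1|$ or $b/\Delta_{\rm fs}$, about 1\% or less. This only retunes $A$. Fourth-order processes through excited states add a differential shift of order $\nu_cu^2/\Delta^2$, where $\Delta$ is the smallest one- or two-photon detuning. For $^{87}$Rb at 1065~nm, $\Delta=17$~THz ($5S$--$4D$), and this order-of-magnitude estimate is $6\times10^{-18}$~Hz$^{-1}\times u^2$. It is a tenth of the residual found above. Wavelengths close to two-photon resonances should be avoided.

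The method has two practical costs. One is the strong field, although the tolerance on it is mild: a relative error of $10^{-5}$ at 10.48~kG shifts the frequency by 3~mHz. The other is polarization control, which the traps of Refs.~\cite{Der1,Der2} also require. An error $\delta A$ leaves a shift $\kappa\nu_cu\,\delta A/A$. This is about $0.4~{\rm kHz}\times\delta A/A$ in the 1-mK example, a quarter of its value for the $M_F=0$ transition. To approach the limit set by Eq.~(\ref{Eq:Residual}), $A$ must be stable and uniform over the atomic motion to about $10^{-4}$. This favors paraxial beams and lattices over the tightest tweezers, and it favors the wavelength with $|A|=1$.

All numbers above come from the closed-form expressions and from published atomic data. A full many-body calculation or a measurement would sharpen the magic polarizations. The 2.09-kG transition of $^{85}$Rb near 806~nm is a convenient first test, since $\Lambda$ has already been measured there. Because the frequency is nearly flat over the whole range of depths, these traps should suit thermal ensembles, arrays with unequal sites, and qubits that are handed from one trap to another.

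\begin{thebibliography}{19}

\bibitem{Katori} H. Katori, M. Takamoto, V. G. Pal'chikov, and V. D. Ovsiannikov, Phys. Rev. Lett. \textbf{91}, 173005 (2003).

\bibitem{Ye} J. Ye, H. J. Kimble, and H. Katori, Science \textbf{320}, 1734 (2008).

\bibitem{Rosenbusch} P. Rosenbusch, S. Ghezali, V. A. Dzuba, V. V. Flambaum, K. Beloy, and A. Derevianko, Phys. Rev. A \textbf{79}, 013404 (2009).

\bibitem{Lundblad} N. Lundblad, M. Schlosser, and J. V. Porto, Phys. Rev. A \textbf{81}, 031611(R) (2010).

\bibitem{Der1} A. Derevianko, Phys. Rev. A \textbf{81}, 051606(R) (2010); arXiv:0912.3233.

\bibitem{Carr} A. W. Carr and M. Saffman, Phys. Rev. Lett. \textbf{117}, 150801 (2016).

\bibitem{Yang} J. Yang, X. He, R. Guo, P. Xu, K. Wang, C. Sheng, M. Liu, J. Wang, A. Derevianko, and M. Zhan, Phys. Rev. Lett. \textbf{117}, 123201 (2016).

\bibitem{Saffman} M. Saffman, \emph{Neutral atom quantum computing}, arXiv:2608.30783 (2026), Sec.~4.2.

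\bibitem{Der2} A. Derevianko, Phys. Rev. Lett. \textbf{105}, 033002 (2010); arXiv:1004.2941.

\bibitem{Chicireanu} R. Chicireanu, K. D. Nelson, S. Olmschenk, N. Lundblad, A. Derevianko, and J. V. Porto, Phys. Rev. Lett. \textbf{106}, 063002 (2011).

\bibitem{Li} G. Li, Y. Tian, W. Wu, S. Li, X. Li, Y. Liu, P. Zhang, and T. Zhang, Phys. Rev. Lett. \textbf{123}, 253602 (2019).

\bibitem{Kaplan} A. Kaplan, M. F. Andersen, and N. Davidson, Phys. Rev. A \textbf{66}, 045401 (2002).

\bibitem{Radnaev} A. G. Radnaev \emph{et al.}, Nat. Phys. \textbf{6}, 894 (2010).

\bibitem{Bollinger} J. J. Bollinger, J. D. Prestage, W. M. Itano, and D. J. Wineland, Phys. Rev. Lett. \textbf{54}, 1000 (1985).

\bibitem{BreitRabi} G. Breit and I. I. Rabi, Phys. Rev. \textbf{38}, 2082 (1931).

\bibitem{Arimondo} E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. \textbf{49}, 31 (1977).

\bibitem{Grimm} R. Grimm, M. Weidem\"uller, and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. \textbf{42}, 95 (2000).

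\bibitem{Cline} R. A. Cline, J. D. Miller, M. R. Matthews, and D. J. Heinzen, Opt. Lett. \textbf{19}, 207 (1994).

\bibitem{Corwin} K. L. Corwin, S. J. M. Kuppens, D. Cho, and C. E. Wieman, Phys. Rev. Lett. \textbf{83}, 1311 (1999).

\end{thebibliography}

\end{document}
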